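# Alice-Bob KP systems, a maximum principle for phases and bounded symmetry breaking multi-soliton solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The symmetry breaking line solitons of the Alice-Bob (AB) KP system have complex tau functions, which may vanish. A maximum principle for the phase of these functions is proved for every point of the complex Grassmannian. It reduces boundedness under the KP flows to a condition on neighbouring phases and to a restricted class of sub-solitons. Explicit necessary and sufficient inequalities follow for all Hirota $N$-solitons and for large classes of resonant solitons. For every odd $N\ge3$ there are bounded AB solitons with no regular invariant counterpart. For O-type $N$-solitons with positive phases, the singularity threshold of the AB-KP equation itself is a first Lee–Yang zero.

**PACS numbers:** 05.45.Yv, 02.30.Ik, 11.30.Er

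## 1 Introduction

Events far apart in space and time can be correlated. One way to model this is to let a field $A$ interact with its image $B=\hat fA=A^f$ under an involution $\hat f$, as in the nonlocal NLS equation [1]. Lou [2] built many such Alice-Bob (AB) systems from shifted parity $\hat P_s$, delayed time reversal $\hat T_d$ and charge conjugation. He solved them by selecting invariant multi-solitons of the corresponding local equations, and asked which other multi-solitons they possess. Particular symmetry breaking solutions have since been found for several AB-KdV and AB-KP systems [3, 4].

For the AB-KP system of [2], breaking the symmetry makes the tau function complex, and the main difficulty is regularity. Real KP line solitons are regular exactly when they come from the totally nonnegative Grassmannian [5]. Complex solitons can be regular [6], but even two of them can blow up in a collision [7]. The closest earlier work is that of Chang [8]. He obtained PT-symmetric complex KP solitons by attaching phases $\phi_j$ to points of the totally nonnegative orthogonal Grassmannian, and gave the sufficient regularity condition $\phi_j\ge0$, $\sum_j\phi_j\le\pi/2$.

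In this paper we find necessary and sufficient conditions. Section 2 describes the line solitons of the AB-KP system for all three involutions of [2]. Section 3 proves the boundedness criterion (Theorem 1), evaluates it for non-resonant and resonant solitons, and treats the AB-KP equation without its higher flows (Theorem 2). Section 4 summarizes the results and their limits.

## 2 AB-KP systems

### 2.1 The AB-KP system as a complex KP equation

The system is
$$A_{xt}=\left[\tfrac14A_{xx}+3AB+\tfrac32A^2-\tfrac32B^2\right]_{xx}+\tfrac34A_{yy},\qquad B=A^f,\tag{1}$$
where $A$ is real and $\hat f$ is $\hat P_s^{xy}\hat T_d$, $\hat P_s^x\hat T_d$ or $\hat P_s^y$. We move the origin so that the shifts vanish.

Applying $\hat f$ to (1) interchanges $A$ and $B$. Hence $u=\frac12(A+B)+\frac i2(A-B)$ satisfies
$$u_{xt}=\left(\tfrac14u_{xx}+3u^2\right)_{xx}+\tfrac34u_{yy},\qquad \overline{u^f}=u.\tag{2}$$
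Conversely, every solution of (2) gives the solution $A=\operatorname{Re}u+\operatorname{Im}u$ of (1). It is invariant exactly when $u$ is real.

### 2.2 Line solitons and the AB conditions

Take real $\kappa_1<\dots<\kappa_n$ and a complex $k\times n$ matrix $M$ of rank $k$. Put
$$K=(\kappa_j^{\,l-1})_{l\le k,\,j\le n},\qquad \theta(\kappa)=\sum_{l\ge1}\kappa^lt_l,\qquad r_j=e^{\theta(\kappa_j)},\qquad R=\operatorname{diag}(r_j),$$
with $(t_1,t_2,t_3)=(x,y,t)$. The standard Wronskian solutions of the KP hierarchy [5, 9] are
$$u=\tfrac12(\ln\tau)_{xx},\qquad \tau=\det(MRK^T)=\sum_{|I|=k}c_Ir^I,\qquad c_I=\Delta_I(M)\Delta_I(K).\tag{3}$$
Here $\Delta_I$ is a maximal minor and $r^I=\prod_{j\in I}r_j$.

Call $I$ a *basis* if $c_I\ne0$. A column lying in no basis can be dropped. A column $l$ lying in every basis can be removed, at the cost of multiplying each other column $j$ by $\kappa_j-\kappa_l$. We assume that neither occurs.

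A unique basis maximizes $\sum_{j\in I}\kappa_j$, so $\tau$ vanishes identically on no $x$-line. Every zero of $\tau$ is therefore a pole of $u$, also for complex $r_j\neq0$. Since $\tau$ is multi-affine, hence square-free, $u$ determines $\tau$ up to a constant factor.

The three involutions send $t_l$ to $-t_l$, $(-1)^lt_l$ and $-(-1)^lt_l$, respectively. The first sends $r_j$ to $1/r_j$. Thus (3) satisfies its constraint for all times exactly when
$$n=2k,\qquad c_{I^c}=\epsilon\,\overline{c_I}\quad\text{for all }I,\tag{4}$$
for some constant $|\epsilon|=1$. If $\kappa_{j'}=-\kappa_j$, where $j'=n+1-j$, the other two constraints become
$$c_{I'}=\epsilon\,\overline{c_I}\quad(\hat P^x_s\hat T_d),\qquad\qquad c_{(I')^c}=\epsilon\,\overline{c_I}\quad(\hat P^y_s).\tag{5}$$
Setting $t_l=0$ for $l\ge4$ then solves (1).

We call $u$ **bounded** if it is bounded for all real $t_1,t_2,\dots$. The times sweep out all $r\in\mathbb R_{>0}^n$ up to a common factor, so this means boundedness for all positions of the solitons. For $n\le4$, the variables $x,y,t$ alone already sweep out this set.

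## 3 Bounded symmetry breaking multi-soliton solutions

We now decide when (3) is bounded. The argument does not assume (4) or (5), so it serves all three AB-KP systems. It uses the observation, familiar from amoebas [10], that the phase on a hypersurface is critical where the logarithmic gradient is real.

### 3.1 Sub-solitons and phase conditions

Let $e_I\in\{0,1\}^n$ be the indicator vector of $I$. Let $\Pi$ be the convex hull of the $e_I$ over all bases. The *blocks* of $M$ are the parts of the finest partition of the columns along which the row space is a direct sum. We use three standard facts.

**(F1)** Every edge of $\Pi$ has a direction $e_i-e_j$. The affine hull of $\Pi$ is obtained by fixing the coordinate sum on each block [11].

**(F2)** Put
$$w_I=\frac{|c_I|r^I}{\sum_J|c_J|r^J},\qquad \xi=\sum_Iw_Ie_I.$$
The map $r\mapsto\xi$ identifies $\mathbb R^n_{>0}$, modulo scalings of the blocks, with the relative interior of $\Pi$. The weights $w_I$ extend continuously to $\Pi$. Inside a face $F$ they are given by the same formula, with the sum restricted to the vertices of $F$ [12, §4.2].

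**(F3)** The part $\tau_F$ of $\tau$ belonging to a face $F$ is the leading part of $\tau$ along a ray $r_je^{s\omega_j}$, $s\to\infty$. Passing to the limit in the Grassmannian shows that, up to a monomial, $\tau_F$ again has the form (3). Its columns are those $j$ for which $\xi_j$ varies on $F$. Its blocks arise from blocks of $M$ by deletion, contraction and scaling of columns. We call them the blocks of $F$.

Define the continuous function
$$\Psi(\xi)=\sum_Iw_I(\xi)\,\frac{c_I}{|c_I|},\qquad \xi\in\Pi.$$
In the interior it equals $\tau/\sum|c_I|r^I$.

**Lemma 1.** *The solution $u$ is bounded if and only if $\Psi$ has no zero on $\Pi$.*

*Proof.* If $\Psi$ has no zero, then $|\tau|\ge\delta\sum|c_I|r^I$ for some $\delta>0$. So $u$ and all its derivatives are bounded.

If $\Psi$ vanishes inside a face $F$, then $\frac12(\ln\tau_F)_{xx}$ has a real pole. By (F3), this function is a limit of translates of $u$ wherever $\tau_F\neq0$. Hence $u$ is unbounded. ∎

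Along an edge, $\Psi$ runs through a straight segment. If $\Psi$ has no zero, the vertex values of a continuous argument of $\Psi$ therefore satisfy the following condition.

> **(L)** There are real numbers $\alpha_I$ with $e^{i\alpha_I}=c_I/|c_I|$ such that $|\alpha_I-\alpha_J|<\pi$ whenever $e_I,e_J$ are joined by an edge.

These numbers are unique up to a common multiple of $2\pi$. Under (L), $\Psi$ has no zero on the edges. On any zero-free face it has a continuous argument $\beta$ with $\beta(e_I)=\alpha_I$.

For a vertex $I$ of a face $F$, let $I^*$ be obtained by taking the complement of $I$ among the columns that vary on $F$. Call $F$ **symmetric**, with centre $\rho\in\mathbb R^n_{>0}$, if every $I^*$ is a vertex of $F$ and
$$c_{I^*}\rho^{I^*}=\epsilon\,\overline{c_I}\,\rho^I\qquad\text{for all vertices }I\text{ of }F.\tag{6}$$
Thus (4) says that $\Pi$ is symmetric with centre $r=(1,\dots,1)$. For a symmetric face, under (L), put
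$$D_F=\sum_{I\in F}\sqrt{|c_Ic_{I^*}|}\;\cos\frac{\alpha_I-\alpha_{I^*}}2.\tag{7}$$

By (6), $\alpha_I+\alpha_{I^*}$ is constant modulo $2\pi$. It changes by less than $2\pi$ along an edge, so it equals a constant $2\gamma$. The map $r\mapsto\rho^2/r$ exchanges $w_I$ and $w_{I^*}$, and so induces the point reflection $\xi\mapsto\xi^*$ of $F$. At the centre, $w_I$ is proportional to $\sqrt{|c_Ic_{I^*}|}$. Consequently
$$\Psi(\xi^*)=e^{2i\gamma}\,\overline{\Psi(\xi)},\qquad \Psi(\text{centre})=\frac{e^{i\gamma}D_F}{\sum_{I\in F}\sqrt{|c_Ic_{I^*}|}}.\tag{8}$$

### 3.2 Critical zeros

Let $\mathcal M,\mathcal K\subset\mathbb C^n$ be the row spaces of $M$ and $K$. The sign $\perp$ refers to the bilinear form $\sum X_jY_j$. Call a block **self-dual** if its row space satisfies $\mathcal B=H\overline{\mathcal B^\perp}$ for some invertible real diagonal matrix $H$. Complex scalings of the columns preserve this property.

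Let $n=2k$, $W(\kappa)=\prod_j(\kappa-\kappa_j)$ and $H_0=\operatorname{diag}(h_j)$ with $h_j=1/W'(\kappa_j)$. Since $\sum h_jQ(\kappa_j)=0$ for every polynomial $Q$ of degree at most $n-2$, we have $\mathcal K^\perp=H_0\mathcal K$. It follows that
$$\Pi\text{ is symmetric with centre }r\iff \mathcal M=H_0R^{-2}\,\overline{\mathcal M^\perp}.\tag{9}$$
Indeed, recall that $\Delta_I(\mathcal X^\perp)\propto s_I\Delta_{I^c}(\mathcal X)$, where $s_I=\prod_{j\in I}(-1)^j$. The right side of (9) says
$$\Delta_I(M)r^I\propto s_Ih^I\,\overline{\Delta_{I^c}(M)}\,r^{I^c}.$$
Multiplication by $h^I\Delta_I(K)\propto s_I\Delta_{I^c}(K)$ gives (6), and this step is reversible.

Call a zero $r\in\mathbb R^n_{>0}$ of $\tau$ *critical* if the numbers $r_j\,\partial\tau/\partial r_j$ are not all zero and lie on one line through the origin. Say that a zero *escapes* if it starts a curve of zeros in $\mathbb R^n_{>0}$ whose image approaches the boundary of $\Pi$.

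**Lemma 2.** *Suppose that $r$ is a critical zero which does not escape.*

*(i) Every block has twice as many columns as its rank. No block with more than two columns has two proportional columns.*

*(ii) If all blocks are self-dual, then $\Pi$ is symmetric with centre $r$.*

*Proof.* The gradient is nonzero, so $MRK^T$ has corank one. Its left and right null vectors give
$$U\in\mathcal M,\qquad V\in\mathcal K,\qquad RU\in\mathcal K^\perp,\qquad RV\in\mathcal M^\perp.$$
The adjugate formula shows that $r_j\partial\tau/\partial r_j\propto r_jU_jV_j$. Normalize so that all $U_jV_j$ are real. None of them vanishes. Otherwise $\tau$, being affine in $r_j$, would vanish along the whole $r_j$-line, and the zero would escape.

*Rigidity.* Let $X$ be one of $U\in\mathcal M$, $V\in\mathcal K$ or $RV\in\mathcal M^\perp$. Suppose that a vector $Y$ in the same space has real ratios $\lambda_j=Y_j/X_j$. We claim that $\lambda$ is constant on each block.

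Replacing $X$ by $X+sY$ shows that $\big(r_j(1+s\lambda_j)^{\pm1}\big)_j$ is a zero of $\tau$. The sign is $+$ for $X=RV$ and $-$ otherwise. We may drop the factors on blocks where $\lambda$ is constant, since scaling a block only rescales $\tau$. If factors remain, move $s$ from $0$ to the nearest value at which one of them vanishes. In its block, some but not all of the factors tend to zero. By (F2) the zero escapes, a contradiction.

*(i)* Take a block with $m$ columns and rank $d$. The vectors $Y\in\mathcal M$ supported in it form a real space of dimension $2d$. The $m$ equations $\operatorname{Im}(Y_j/U_j)=0$ on this space satisfy the relation
$$\sum_jr_jU_jV_j\operatorname{Im}(Y_j/U_j)=\operatorname{Im}\sum_jY_jr_jV_j=0.$$
Their solution space thus has dimension at least $2d-m+1$. By rigidity it has dimension one, so $2d\le m$. The same argument for $RV\in\mathcal M^\perp$ gives $2(m-d)\le m$. Hence $m=2d$.

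If columns $i$ and $j$ are proportional, then $Y=e_i/U_i-e_j/U_j$ lies in $\mathcal M^\perp$. Its ratios to $RV$ are real, and they are nonzero only at $i$ and $j$. By rigidity, $\{i,j\}$ is a block.

*(ii)* By (i), $n=2k$. Write $\mathcal M=H\overline{\mathcal M^\perp}$. Then
$$H_0^{-1}R\bar U\in\mathcal K,\qquad H^{-1}\bar U\in\mathcal M^\perp.$$
Since $\bar U_j/V_j$ is real, these vectors have real ratios to $V$ and to $RV$, respectively. Both sets of ratios are constant on blocks. So is their quotient, which is the diagonal of $HR^2H_0^{-1}$. Rescaling $H$ block by block, we may take $H=H_0R^{-2}$. Now apply (9). ∎

### 3.3 The boundedness criterion

Call a face **essential** if it has dimension at least two and its blocks have the properties in Lemma 2(i).

**Theorem 1.** *Let $M$ be any complex matrix as in Section 2.2.*

*(a) The solution $u$ is bounded if and only if (L) holds and $\Psi$ has no zero inside an essential face.*

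*(b) If $u$ is bounded, then $D_F>0$ for every symmetric face $F$.*

*(c) Suppose that all blocks of essential faces are self-dual. Then $u$ is bounded if and only if (L) holds and $D_F>0$ for every symmetric face $F$.*

In particular, no sub-soliton with more than $2\min(k,n-k)$ columns ever needs to be tested.

*Proof.* Necessity in (a) was shown in Section 3.1. For (b), equation (8) and continuity give $\beta(\xi)+\beta(\xi^*)=2\gamma$ on $F$. So $\beta=\gamma$ at the centre, and $D_F>0$.

For sufficiency in (a) and (c), assume (L) and suppose that $\Psi$ has a zero. Choose a face of least dimension containing a zero. Its dimension is at least two, and its boundary is zero-free. By (F3), we may assume that this face is $\Pi$. We show that $\Pi$ is essential. If its blocks are self-dual, we also show that it is symmetric with $D_\Pi\le0$. This proves both statements.

*Step 1: a phase difference.* Write $\tau=\tau_0+r_n\tau_1$, where $\tau_0,\tau_1$ do not contain $r_n$. The faces $\Pi_0=\{\xi_n=0\}$ and $\Pi_1=\{\xi_n=1\}$ are zero-free. Let $\beta_0,\beta_1$ be the arguments of $\Psi$ on them, normalized by the $\alpha_I$.

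On the slab $0<\xi_n<1$, renormalizing the weights of the vertices of $\Pi_0$ and of $\Pi_1$ defines continuous maps $\pi_0,\pi_1$ into these faces. They satisfy
$$\Psi(\xi)=(1-\xi_n)\Psi(\pi_0\xi)+\xi_n\Psi(\pi_1\xi).\tag{10}$$
Put
$$g=\beta_1\circ\pi_1-\beta_0\circ\pi_0.$$
In the interior, $g$ is a branch of $\arg(\tau_1/\tau_0)$.

Let $\Sigma$ be the set on which the two terms of (10) have equal modulus. It is a compact subset of the slab, because $|\Psi|$ is bounded below on $\Pi_0$ and $\Pi_1$. In each face meeting the slab, $g$ is constant along the $r_n$-lines, and each such line meets $\Sigma$. The zeros of $\Psi$ are the points of $\Sigma$ where $g\equiv\pi\pmod{2\pi}$.

Consider a proper face that meets the slab. On this convex intersection $g\not\equiv\pi$. The face contains an edge from $\Pi_0$ to $\Pi_1$, on which $|g|<\pi$ by (L). Therefore
$$|g|<\pi\quad\text{at all boundary points of }\Pi\text{ in the slab}.\tag{11}$$

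*Step 2: the maximum principle.* Since $\Psi$ has a zero, $\max_\Sigma|g|\ge\pi$. By (11), the maximum is attained at an interior point $r$. This point is an extremum of $g$ on $\mathbb R^n_{>0}$.

Multiply column $n$ of $M$ by $e^{i(\pi-g(r))}$. The new tau function $\tau'$ vanishes at $r$, and there
$$r_n\frac{\partial\tau'}{\partial r_n}=-\tau_0\neq0,\qquad r_j\frac{\partial\tau'}{\partial r_j}=-\tau_0\,r_j\frac{\partial}{\partial r_j}\ln\frac{\tau_1}{\tau_0}\quad(j<n).$$
The logarithmic derivatives are real because $\partial g/\partial r_j=0$. So $r$ is a critical zero of $\tau'$.

A curve of zeros of $\tau'$ starting at $r$ stays in $\Sigma$ and keeps $g=g(r)$. By (11) it cannot approach the boundary. Hence the zero does not escape.

The phase factor in column $n$ affects neither the hypotheses nor the conclusions (i) and (ii) about blocks, symmetry and centre. By Lemma 2, $\Pi$ is essential. If its blocks are self-dual, it is symmetric with centre $r$.

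*Step 3: the sign at the centre.* In the latter case the reflection exchanges $\Pi_0$ and $\Pi_1$. By (8) and continuity, $\beta_0(\xi)+\beta_1(\xi^*)=2\gamma$ on $\Pi_0$. At the centre we have $\xi_n=\frac12$ and $\pi_1\xi=(\pi_0\xi)^*$, so (10) becomes
$$\Psi=|\Psi(\pi_0\xi)|\,e^{i\gamma}\cos(g/2).$$
Thus $D_\Pi$ has the sign of $\cos(g(r)/2)$.

Since $\dim\Pi\ge2$, some block contains two columns $i,j\ne n$. Let $r_j$ decrease to zero, adjusting $r_n$ so as to remain in $\Sigma$. This path approaches the boundary of $\Pi$. Each of $\tau_0,\tau_1$ is affine in $r_j$ and nonzero on the path, so its argument changes by at most $\pi$. With (11) we get $\pi\le|g(r)|<3\pi$. Hence $D_\Pi\le0$. ∎

### 3.4 Non-resonant $N$-soliton solutions

Let $M$ have $N$ blocks of two columns, with spectral parameters $q_j<p_j$. Up to a trivial factor, (3) takes Hirota's form [9]:
$$\tau=\sum_{S\subset\{1,\dots,N\}}\ \prod_{\substack{i<j\\ i,j\in S}}a_{ij}\prod_{j\in S}z_j=\det\Big(\delta_{ij}+z_i\frac{p_i-q_i}{p_i-q_j}\Big),\tag{12}$$
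$$a_{ij}=\frac{(p_i-p_j)(q_i-q_j)}{(p_i-q_j)(q_i-p_j)},\qquad z_j=z_{0j}\,e^{\theta(p_j)-\theta(q_j)}.$$
The $z_{0j}$ are arbitrary nonzero complex numbers. Put $\phi_j=\arg z_{0j}\in(-\pi,\pi]$. Say that $i$ and $j$ *cross* if $a_{ij}<0$, that is, if $[q_i,p_i]$ and $[q_j,p_j]$ overlap without being nested.

Here $\Pi$ is a cube. A face $(L,J)$, with $L\cap J=\emptyset$, has vertices $L\cup S$ for $S\subset J$. Its tau function is (12) on $J$, with $z_j$ multiplied by $\prod_{l\in L}a_{jl}$.

Adding $j$ to $S$ divides the ratio $c_{I^*}/\overline{c_I}$ by a positive multiple of $\prod_{i\in J\setminus j}a_{ij}$, independent of $S$. So the face is symmetric exactly when these products are positive for all $j\in J$. The same computation turns (4) into
$$|z_{0j}|^2\prod_{i\ne j}a_{ij}=1,\qquad j=1,\dots,N.\tag{13}$$
The phases remain free.

Consider (L). Along the edge from $S$ to $S\cup\{j\}$, the phase increment is $\phi_j$ if an even number of members of $S$ cross $j$. Otherwise it is $\phi_j-\pi\operatorname{sgn}\phi_j$. So (L) requires $\phi_j\ne\pi$, and also $\phi_j\ne0$ if $j$ crosses another soliton.

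For a crossing pair $i,j$, the increments around a square sum to zero only if the two increments leaving its base vertex have the same sign. Taking the base vertices $\emptyset$ and $\{l\}$, we find that $\phi_i\phi_j>0$ and that $l$ crosses both of $i,j$ or neither. Thus (L) implies:

> **(L′)** The solitons split into classes, and two different solitons cross exactly when they lie in the same class. All $|\phi_j|<\pi$. On each class $C$ with several members, the $\phi_j$ are nonzero and have one sign $\sigma_C$.

Conversely, (L′) gives (L) with
$$\alpha_S=\sum_{j\in S}\phi_j-\pi\sum_{|C|>1}\sigma_C\left\lfloor\tfrac12|S\cap C|\right\rfloor .$$
Every block with two columns is self-dual, so Theorem 1(c) applies.

**Corollary 1.** *The solution (12) is bounded if and only if (L′) holds and*
$$\sum_{S\subset J}\ \prod_{i\in S,\;j\in J\setminus S}|a_{ij}|^{-1/2}\ \cos\frac{\alpha_{L\cup S}-\alpha_{L\cup(J\setminus S)}}2>0\tag{14}$$
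*for all disjoint $L,J$ such that $J$ meets each class in an odd number of elements or not at all.*

**No crossings.** Put
$$Z_J(\eta)=\sum_{\nu\in\{\pm1\}^J}\ \prod_{i<j}a_{ij}^{\nu_i\nu_j/4}\ \exp\Big(\tfrac12\sum_{j\in J}\nu_j\eta_j\Big),$$
and write $Z$ when $J=\{1,\dots,N\}$. Under (13), $\tau$ is a positive multiple of $e^{\sum\eta_j/2}Z(\eta)$, where $\eta_j=\theta(p_j)-\theta(q_j)+i\phi_j$. The criterion becomes
$$|\phi_j|<\pi\ \text{ for all }j,\qquad Z_J(i\phi)>0\ \text{ for all }J.\tag{15}$$
The invariant $N$-soliton of [2] corresponds to the single point $\phi=0$ of this open set. Every other point breaks the symmetry. For $N=2$, the condition $Z(i\phi)>0$ reads
$$1+\frac{1-\sqrt{a_{12}}}{1+\sqrt{a_{12}}}\tan\frac{\phi_1}2\tan\frac{\phi_2}2>0.$$

**Crossings.** Take $0<p_1<\dots<p_N$ and $q_j=-1/p_j$. Then
$$a_{ij}=-\Big(\frac{p_i-p_j}{1+p_ip_j}\Big)^2<0.$$
The matrix $\big((p_i-q_i)/(p_i-q_j)\big)$ is diagonally similar to the real symmetric matrix
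$$G_{ij}=\frac{\sqrt{(1+p_i^2)(1+p_j^2)}}{1+p_ip_j}.$$
Let all $\phi_j\in(0,\pi)$. On each face, the shifted $z_j$ lie all above or all below the real axis. The matrix $\operatorname{diag}(z_j^{-1})+G_J$ then has definite imaginary part and is invertible. By Lemma 1, $u$ is bounded.

For odd $N$, condition (13) can be met. Hence *for every odd $N\ge3$, system (1) has bounded symmetry breaking $N$-solitons in which every pair crosses.* By (L′), no real choice of the $z_{0j}$ gives a bounded solution with these spectral pairs.

### 3.5 Resonant multi-soliton solutions

The corank of a block is its number of columns minus its rank.

**Corollary 2.** *The criterion of Theorem 1(c) holds if each block of $M$, up to complex column scalings, is of one of these types:*

- *real, with rank or corank at most two;*
- *self-dual, with four columns;*
- *real and self-dual, with six columns.*

*Proof.* By (F3), a block of an essential face is either a self-dual block of $M$, or has two columns, or is real with four columns up to scalings. In the last case no two columns are proportional. Write the block as $(1_2\mid b)$, where $\det b$ and all entries of $b$ are nonzero.

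Choose real $d_3,d_4\ne0$ with $b_{11}b_{21}d_3+b_{12}b_{22}d_4=0$. Then $b\operatorname{diag}(d_3,d_4)b^T$ is diagonal and invertible. So the row space is isotropic for a nondegenerate real diagonal form, and the block is self-dual. ∎

By (9), this covers every complex $2\times4$ matrix satisfying (4). It also covers all of Chang's solutions with $k\le3$, and superpositions of any number of such blocks.

As an example, multiply the columns of a totally positive $2\times n$ matrix by $e^{i\phi_j}$. The triangular faces show that (L) holds exactly when the phases can be chosen with $|\phi_i-\phi_j|<\pi$ for all $i,j$. The essential faces are the octahedra on four columns. They are symmetric, because the three equations that (6) imposes on $\ln\rho$ are solvable.

With $s_{ij}=|c_{ij}|^{1/2}$, the remaining conditions are
$$\sum_{\{i,j\mid l,m\}}s_{ij}s_{lm}\cos\frac{\phi_i+\phi_j-\phi_l-\phi_m}2>0\tag{16}$$
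for every set of four columns. The sum runs over the three pairings of the set. If the real matrix satisfies the first condition in (5) and $\phi_{j'}=-\phi_j$, these are resonant solutions of (1) with $\hat f=\hat P^x_s\hat T_d$.

For $n=4$, (16) settles the regularity of the T-type soliton of [8] in the variables $x,y,t$. For instance, the phases $(\psi,0,\psi,0)$ with $0\le\psi<\pi$ are admissible exactly when
$$\cos\psi>-\frac{s_{12}s_{34}+s_{14}s_{23}}{s_{13}s_{24}}.$$
This threshold always exceeds $\pi/2$, while the general bound of [8] allows only $\psi\le\pi/4$.

### 3.6 The AB-KP equation without higher flows

For $n\le4$ the preceding criteria are exact for equation (1) itself, and for all $n$ they are sufficient. We now prove converses for arbitrary $n$, with $\hat f=\hat P^{xy}_s\hat T_d$.

We use two results on ferromagnetic Ising models with pair couplings.

- The partition function is nonzero when all fields have positive real part [13].
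- For fields $\zeta\lambda_j$ with $\lambda_j\ge0$, the zeros in $\zeta$ are imaginary. The modulus of the first zero does not decrease when couplings are decreased [14, Theorem 2].

**Theorem 2.** *(a) Assume (4) and (L). Assume that different edge directions $\pm(e_i-e_j)$ of $\Pi$ have different sums $\kappa_i+\kappa_j$. If $A$ has no singularity on the plane $t=0$, then $D_\Pi>0$.*

*(b) Take (12) and (13) with $q_1<p_1<\dots<q_N<p_N$ (O-type) and $0<\phi_j<\pi$. The following are equivalent:*

1. *$A$ has no singularity on the plane $t=0$;*
2. *$Z(is\phi)>0$ for $0\le s\le1$;*
3. *$u$ is bounded.*

*Proof.* (a) Let $(x,y)\to\infty$ with limiting direction $(x_*,y_*)$. Every limit point of $\xi$ lies on the face that maximizes $\sum_j(\kappa_jx_*+\kappa_j^2y_*)\xi_j$. Each edge $e_i-e_j$ of this face satisfies $x_*+(\kappa_i+\kappa_j)y_*=0$. So the face is a vertex or an edge.

By (L) and (8), $\Psi$ has a continuous argument $\beta$ near the union of the edges, with $\beta(e_I)=\alpha_I$ and $\beta(\xi)+\beta(\xi^*)=2\gamma$. Thus $\beta$ is defined outside a large disc of the plane.

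If $\tau$ has no zero on the plane, $\beta$ extends continuously to all of it. The identity $\beta(x,y)+\beta(-x,-y)=2\gamma$ persists. So $\beta(0,0)=\gamma$, and $D_\Pi>0$.

(b) Here all $a_{ij}>1$, so $Z$ is a ferromagnetic partition function. The hypotheses of (a) hold. Put $\Phi=\sum_j\phi_j$.

Assume 1. By the proof of (a), $\beta$ goes from $\Phi/2$ to $\Phi$ along the positive $x$-axis. So the argument of $Z(x(p-q)+i\phi)$ changes by $\Phi/2$ as $x$ goes from $0$ to $\infty$.

Deform the vector $p-q$ linearly to $\phi$. By the Lee–Yang theorem no zero is met. Hence $h(\zeta)=Z(\zeta\phi)$ has the same change of argument along $\zeta=x+i$, $x\geq0$. Since $h(-\bar\zeta)=\overline{h(\zeta)}$, the change along the whole line $\operatorname{Im}\zeta=1$ is $\Phi$.

Also $h>0$ on the real axis, and $h\sim\text{const}\cdot e^{\pm\zeta\Phi/2}$ as $\operatorname{Re}\zeta\to\pm\infty$. The total change of argument around the strip $0\le\operatorname{Im}\zeta\le1$ is therefore
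$$0+\Phi/2-\Phi+\Phi/2=0.$$
So $h$ has no zero in the strip. As $h(is)$ is real and $h(0)>0$, statement 2 follows.

Assume 2. The first zero of $h$ then has modulus greater than one. Switching off the couplings between $J$ and its complement replaces $Z$ by $Z_JZ_{J^c}$. By [14], $Z_J(is\phi)\neq0$ for $0\le s\le1$. Hence (15) holds, which gives 3.

Clearly 3 implies 1. ∎

## 4 Conclusions and discussions

The AB-KP systems of [2] have open families of bounded symmetry breaking multi-solitons. For every complex Wronskian line soliton, boundedness reduces to the phase condition (L) and to the essential sub-solitons. When their blocks are self-dual, it reduces to the finitely many inequalities $D_F>0$.

This classifies the bounded Hirota solitons with distinct real spectral parameters for all $N$, including the crossing families that exist only with broken symmetry. It also classifies the bounded resonant solitons in Corollary 2.

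Two questions remain open. *Is there a closed formula for an essential face with a block that is not self-dual?* Such blocks first occur with six columns for real matrices, and with four columns for complex ones. For them we have only the reduction in Theorem 1(a) and the necessary conditions in Theorem 1(b).

*What is the exact regularity region of equation (1) alone for general $n>4$?* Outside the cases where $x,y,t$ sweep out $\Pi$ and the case of Theorem 2(b), we have the sufficient conditions of Theorem 1 and the necessary condition of Theorem 2(a). We do not claim that they coincide.
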